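\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title{Condensation and bootstrap processes\\ in evolving simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random simplicial complexes of dimension $d\geq 2$ that grow one vertex at a time. Vertices carry independent weights with law $\mu$, and each new vertex is joined to a $(d-1)$-face chosen with probability proportional to a function $f$ of its weights. Limit theorems for this model were known when $\mu$ has finite support or $f$ is close to a constant, and both assumptions rule out the Bose--Einstein condensation predicted by Bianconi and Rahmede. We prove that the partition function obeys a strong law for every $\mu$ on $[0,1]$ and every positive continuous $f$. For non-decreasing $f$, outside a negligible borderline case, we prove that the degree distribution converges, find its tail exponent, and give a necessary and sufficient condition for condensation. There is a hierarchy of condensed phases, in which the condensate is carried by vertices, by edges, or by faces of higher dimension, and all of them occur in the models of Bianconi and Rahmede. As an application, we find the critical exponent of the bootstrap process with overlapping faces, a problem posed by Fountoulakis and Przykucki.
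\end{abstract}

\section{Introduction}

A large part of the theory of complex networks concerns graphs that grow by reinforcement, the prototype being the preferential attachment model of Barab\'asi and Albert~\cite{BA}. Bianconi and Barab\'asi~\cite{BB} gave each vertex of this model a random \emph{fitness} and discovered a phase transition. If the fitness distribution is thin enough near its maximum, then a positive proportion of the edges is attached to a vanishing proportion of the vertices. This is known as \emph{(Bose--Einstein) condensation}. It was established rigorously by Borgs et al.~\cite{BCDR} and by Dereich and Ortgiese~\cite{DO}. Fountoulakis and Iyer~\cite{FI} proved it for trees in which the attractiveness of a vertex also depends on its neighbours.

\subsubsection*{Higher dimensional models: simplicial complexes}

A \emph{simplicial complex} is a family of finite sets, called \emph{faces}, that is closed under taking subsets. An \emph{$s$-face}, or \emph{$s$-simplex}, is a face with $s+1$ vertices. Bianconi and Rahmede~\cite{BR1,BR2} carried the idea of fitness over to growing complexes, under the names \emph{complex quantum network manifolds} and \emph{network geometry with flavour}. Their analysis presupposes that the normalising constant of the attachment rule, the \emph{partition function}, obeys a law of large numbers. It predicts that the manifolds can undergo condensation in dimension $d\geq3$.

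The rigorous theory is due to Fountoulakis, Iyer, Mailler and Sulzbach~\cite{FIMS}. In the notation introduced below, they proved the convergence of the rescaled partition function and of the degree distribution in two situations. In the first, the weight distribution $\mu$ has finite support. The second rests on the measure-valued urns of Mailler and Villemonais~\cite{MV}. It concerns model \textbf{A}, with $\mu(\{1\})=0$ and a continuous increasing fitness function such that
\begin{equation}\label{eq:H2}
\int f(w,1,\ldots,1)\,\mu(\dd w)<\Big(1+\frac1d\Big)\int f(w,0,\ldots,0)\,\mu(\dd w).
\end{equation}
They expected~\eqref{eq:H2} to be unnecessary, and pointed out that the coupling used for trees in~\cite{BCDR} does not seem to extend, because a face has several vertices. Neither situation allows condensation. The main purpose of this paper is to remove these restrictions and to describe the condensed phases.

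\subsubsection*{A bootstrap process on simplicial complexes}

Fountoulakis and Przykucki~\cite{FP} studied an infection on these complexes, in which a vertex becomes infected when it forms a face with each of $r$ \emph{disjoint} infected sets of size $k$. They located its threshold for finitely supported $\mu$, under a condition on the growth of the degrees. They asked what happens if the sets may overlap, and identified the growth of the codegrees as the main obstacle.

Given a complex $\cK$ with vertex set $V$ and a set $A_0\subseteq V$, the \emph{overlapping $(r,k)$-bootstrap process} is defined by
\[
A_{t+1}=A_t\cup\big\{v\in V\setminus A_t:\ e\cup\{v\}\in\cK\text{ for at least $r$ sets $e\subseteq A_t$ of size $k$}\big\}.
\]
We say that $A_0$ \emph{percolates} if $\bigcup_tA_t=V$. We shall see that the numbers which govern condensation also determine the threshold of this process.

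\subsubsection*{The model: inhomogeneous dynamic simplicial complexes}

Fix $d\geq2$. Let $\mu$ be a probability measure on $[0,1]$ with support $E$, normalised so that $\max E=1$. Our standing assumption is:
\begin{itemize}
\item[\textbf{A1}.] The \emph{fitness function} $f:E^d\to(0,\infty)$ is symmetric and continuous.
\end{itemize}
Every vertex has a \emph{weight} in $E$. The \emph{type} $\omega(\sigma)\in E^d$ of a $(d-1)$-face $\sigma$ is the list of the weights of its vertices, and we write $f(\sigma)=f(\omega(\sigma))$.

The complex $\cK_0$ is a $d$-simplex on $\{-d,\ldots,0\}$ with arbitrary weights, and all its $(d-1)$-faces are \emph{active}. Given $\cK_n$ and its set $\cA_n$ of active faces, let $Z_n=\sum_{\sigma\in\cA_n}f(\sigma)$ be the partition function, and proceed as follows.
\begin{itemize}
\item[(i)] Choose $\sigma\in\cA_n$ with probability $f(\sigma)/Z_n$.
\item[(ii)] Give vertex $n+1$ an independent weight with law $\mu$, and obtain $\cK_{n+1}$ by adding all subsets of $\sigma\cup\{n+1\}$. We say that $\sigma$ is \emph{subdivided}.
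\item[(iii)] Declare the $d$ new $(d-1)$-faces active. The face $\sigma$ stays active in model \textbf{A} and becomes inactive in model \textbf{B}.
\end{itemize}
We set $b=0$ in model \textbf{A} and $b=1$ in model \textbf{B}, so that $|\cA_n|=d+1+(d-b)n$. Taking $f(x)=x_1\cdots x_d$, with weights $e^{-\beta u}$ for bounded random energies $u\geq0$, we obtain the manifolds of~\cite{BR1} in model \textbf{B} and the geometry of flavour $0$ of~\cite{BR2} in model \textbf{A}.

\subsubsection*{Some more notation}

Let $\Pi_n$ be the symmetric measure on $E^d$ such that $\Pi_n(g)=\sum_{\sigma\in\cA_n}g(\omega(\sigma))$ for symmetric $g$. The \emph{codegree} $D_n(S)$ of a face $S$ is the number of steps, among the first $n$, at which the subdivided face contained $S$. In particular, a vertex $v$ has degree $d+D_n(\{v\})$. For $1\le j\le d$, let $N_n(j,\ell)$ be the number of faces of $\cK_n$ with $j$ vertices and codegree $\ell$.

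We write $[j]=\{1,\ldots,j\}$, $x_I=(x_i)_{i\in I}$, $1^j=(1,\ldots,1)\in E^j$ and $f_+=\max f$. The $j$-fold product of $\mu$ is $\mu^j$. The operator $P_i$ integrates the $i$th argument of a function against $\mu$, and $P_L=\prod_{i\in L}P_i$. Operators act on functions from the left and on measures from the right, and $U\le U'$ means that $Ug\le U'g$ for all $g\geq0$. The letters $c$ and $C$ denote positive constants that may change from line to line. We abbreviate ``almost surely'' to a.s.\ and ``with probability tending to $1$'' to w.h.p.

\subsection{The $\star$-process of a face}

The active faces that contain a given face $S$ form a process of their own, the \emph{$\star$-process} of $S$. In it, the weights $y\in E^j$ of $S$ are frozen and the other $d-j$ weights are repeatedly resampled. Its growth rate will turn out to be
\begin{equation}\label{eq:rayleigh}
\lambda(y)=\sup_{0\neq g\in L^2(\mu^{d-j})}\ \frac{\sum_{i=1}^{d-j}\|P_ig\|_2^2-b\|g\|_2^2}{\int g(z)^2f(y,z)^{-1}\,\mu^{d-j}(\dd z)}\qquad(0\le j\le d).
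\end{equation}
For $j=d$ this equals $-bf(y)$. For $j<d$, the choice $g=1$ shows that $\lambda(y)\geq0$, and then $\lambda(y)\le\lambda(y')\max_zf(y,z)/f(y',z)$. Hence $\lambda(y)$ is continuous in $y$, and for $j<d$ it is non-decreasing if $f$ is. We define
\[
\lambda_j=\max_{y\in E^j}\lambda(y),\qquad \lambda=\lambda_0>0,\qquad \theta_j=\frac{\max\{\lambda_j,0\}}{\lambda},\qquad J=\max\{j:\lambda_j=\lambda\}.
\]
We shall see that $\lambda_0\geq\lambda_1\geq\dots\geq\lambda_d$. Since $\lambda_{d-b}=0$, we have $J\le d-1-b$. For finitely supported $\mu$, the numbers $\lambda$ and $\lambda_1$ are the $\lambda$ and $\lambda^\star$ of~\cite{FP}.

For $I\subseteq[d]$ we also put
\[
\cL_I=f\cdot\Big(\sum_{i\notin I}P_i-b\Big),\qquad h=\frac f{\lambda+bf},\qquad K_I=h\cdot\sum_{i\notin I}P_i,
\]
and we omit the subscript when $I=\emptyset$. The \emph{susceptibility} of $y\in E^j$, for $j<d$, is
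\[
\chi(y)=\sum_{n\geq0}\int (K_{[j]}^n1)(y,z)\,\mu^{d-j}(\dd z)\in[1,\infty],
\]
and we set $\chi_j=\chi(1^j)$.

\subsection{Almost sure limits in models \textbf{A} and \textbf{B}}

Our first result needs nothing beyond \textbf{A1}.

\begin{thm}\label{thm:partition}
Almost surely $Z_n/n\to\lambda$, and every weak limit point $\pi$ of $\Pi_n/n$ satisfies $\pi\cL=\lambda\pi$.
\end{thm}

We say that the process \emph{converges} if there are a deterministic measure $\pi$ and numbers $q_j(\ell)$ such that a.s.\ $\Pi_n/n\to\pi$ weakly and $N_n(j,\ell)/n\to q_j(\ell)$ for all $j$ and $\ell$. Since $\sum_\ell\ell N_n(j,\ell)=\binom djn$, the defect
\[
c_j=\binom dj-\sum_{\ell\geq0}\ell\, q_j(\ell)
\]
is the mass that escapes to faces with $j$ vertices and diverging codegree. \emph{Condensation} means that $c_1>0$. We say that it has \emph{order} $i$ if $c_j>0$ precisely for $j\le i$. In that case a positive proportion of all vertices attach to a face containing one of $o(n)$ special $(i-1)$-faces.

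\subsection{Main results: condensation and the critical density}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Suppose that $\chi_0=\infty$, which holds whenever $J=0$. Then the process converges, $\pi$ is absolutely continuous with respect to $\mu^d$, and $c_1=\dots=c_d=0$.
\item Suppose that $f$ is non-decreasing, that $J\geq1$, and that $\chi_0,\ldots,\chi_{J-1}$ are finite. Then the process converges and has condensation of order $J$. Moreover, $\mu(\{1\})=0$ but $\pi(\{1^J\}\times E^{d-J})>0$.
\end{enumerate}
In both cases, for every $j\geq 1$ with $\lambda_j>0$,
\begin{equation}\label{eq:tail}
\sum_{i\geq\ell}q_j(i)=\ell^{-\lambda/\lambda_j+o(1)}\qquad\text{as }\ell\to\infty.
\end{equation}
\end{thm}

Both situations treated in~\cite{FIMS} have $J=0$. For finite support this follows from the Perron--Frobenius theorem. Under~\eqref{eq:H2}, take $g=f$ in~\eqref{eq:rayleigh} and $\phi=f(y,\cdot)$ in Lemma~\ref{lem:schur} below. In Section~\ref{sec:examples} we show that each of the orders $1,\ldots,d-1-b$ occurs for $f(x)=x_1\cdots x_d$. In particular, complex quantum network manifolds can condense in every dimension $d\geq3$.

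For non-decreasing $f$, the theorem leaves out only the case where $\chi_0<\infty$ but $\chi_j=\infty$ for some $1\le j<J$. We call such a pair $(\mu,f)$ \emph{borderline}. For all other pairs with $f$ non-decreasing, \emph{condensation occurs if and only if $\chi_0<\infty$}. There are no borderline pairs when $d-b\le2$, and in general they are negligible in the following sense. Let $x_{(1)}\geq\dots\geq x_{(d)}$ be the coordinates of $x$ in decreasing order.

\begin{prop}\label{prop:null}
Let $f$ be non-decreasing and let $f_t(x)=f(x)\exp\big(-\sum_{i=1}^dt_i(1-x_{(i)})\big)$. The set of $t\in[0,\infty)^d$ for which $(\mu,f_t)$ is borderline has Lebesgue measure zero.
\end{prop}

We now turn to the bootstrap process. As noted in~\cite{FP}, the last vertex can only be infected by its neighbours if $r\le\binom dk$. The next theorem holds for every $\mu$ and $f$ satisfying \textbf{A1}.

\begin{thm}\label{thm:boot}
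Let $1\le k\le d$ and $1\le r\le\binom dk$. Let $m\geq k$ be the least integer with $\binom mk\geq r$ and, reading $1/0$ as $\infty$, let
\[
\kappa=\min\Big\{m,\ \min_{0\le j<k}\Big(j+\frac{k-j}{\theta_{j+1}}\Big)\Big\}.
\]
Run the overlapping $(r,k)$-bootstrap process on $\cK_n$, where each vertex belongs to $A_0$ independently with probability $p=n^{-\gamma}$, for a fixed $\gamma>0$.
\begin{enumerate}
\item If $\gamma<1/\kappa$, then w.h.p.\ $A_0$ percolates.
\item If $\gamma>1/\kappa$, then w.h.p.\ $A_1=A_0$ and $A_0$ does not percolate.
\end{enumerate}
\end{thm}

\subsubsection*{Sketch of proof}

Limit theorems for urns usually rely on a spectral gap, which is not available in the condensed phase. We use less. Since each $P_i$ is self-adjoint, the mean size of the process has the same exponential growth rate $\lambda$ from every starting type. An argument that Kingman and Orey~\cite{KO} used for ratio limits of Markov chains upgrades this to uniform convergence of the logarithmic derivative. A law of large numbers over a long but fixed time window then gives Theorem~\ref{thm:partition}.

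For Theorem~\ref{thm:main} we show that the eigenmeasure $\pi$ is unique. We encode the ancestry of a face by a word which records the vertex replaced in each generation. Words that preserve more than $J$ vertices have exponentially small weight. Together with the monotonicity of $f$, this shows that all of $\pi$ descends from faces with $J$ infinitely old vertices of weight $1$.

In Theorem~\ref{thm:boot}, the term $m$ corresponds to a face with $m$ initially infected vertices. The $j$th term corresponds to an early face with $j$ initially infected vertices, whose codegrees are large enough to supply the missing $k-j$. A first moment argument, started from a suitably chosen face, shows that there is no cheaper mechanism.

\subsubsection*{The $d=2$ case}

In model \textbf{B} with $d=2$ we have $\lambda_1=0$, so the process converges without condensation for every $\mu$ and $f$. In model \textbf{A}, condensation can already occur for $d=2$.

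\subsubsection*{Organisation of the paper}

In Section~\ref{sec:branching} we pass to continuous time, prove Theorem~\ref{thm:partition}, and study the codegrees. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:null}, and Section~\ref{sec:boot} that of Theorem~\ref{thm:boot}. Examples are given in Section~\ref{sec:examples} and open problems in Section~\ref{sec:open}.

\section{Reduction to a branching process}\label{sec:branching}

We use the embedding of Athreya and Karlin~\cite{AK}: each active face $\sigma$ is subdivided at rate $f(\sigma)$, independently of the others. If $\tau_n$ is the time of the $n$th subdivision, then the complexes seen at the times $\tau_n$ have the law of $(\cK_n)$. We regard active faces as ordered $d$-tuples. When $\sigma$ is subdivided by $v$, its $i$th \emph{child} is obtained by putting $v$ in position $i$. The \emph{family} of an active face consists of the face and its future descendants. The families of the faces that are active at a stopping time evolve independently.

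Let $\PP_x$ be the law of a family started from a face $\sigma$ of type $x$. Its size is dominated by a linear birth process, so it has all moments at each fixed time, uniformly in $x$. For $I\subseteq[d]$, consider the faces of the family that contain the vertices of $\sigma$ in positions $I$. Let $\cA_I(t)$ be the set of those that are active at time $t$, and let $D_I(t)$ be the number of times such faces have been subdivided by then. For bounded measurable $g$, the Kolmogorov equations give
\begin{equation}\label{eq:mean}
\E_x\sum_{\sigma'\in\cA_I(t)}g(\omega(\sigma'))=e^{t\cL_I}g(x),\qquad \E_xD_I(t)=\int_0^te^{u\cL_I}f(x)\,\dd u .
\end{equation}
The operators $e^{t\cL_I}$ are positive, decrease as $I$ grows, and do not move the coordinates in $I$.

Since the rates are bounded above and below, the following holds.
\begin{itemize}
\item[($*$)] Prescribe a finite sequence of subdivisions in a family, and a set of positive $\mu$-measure for each new weight. The probability that exactly this happens in one unit of time is bounded away from $0$, uniformly in the starting type.
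\end{itemize}

We first identify the growth rates. The next lemma is a version of Schur's test.

\begin{lem}\label{lem:schur}
Let $y\in E^j$ and $\Lambda\in\mathbb R$. If $\phi$ is a positive, a.e.\ finite function on $E^{d-j}$ with $\sum_iP_i\phi\le(b+\Lambda/f(y,\cdot))\phi$ a.e., then $\lambda(y)\le\Lambda$.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, $(P_ig)^2\le P_i\phi\cdot P_i(g^2/\phi)$. Integrating and summing,
\[
\sum_i\|P_ig\|_2^2\le\int\frac{g^2}\phi\sum_iP_i\phi\le b\|g\|_2^2+\Lambda\int \frac{g^2}{f(y,\cdot)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:approx}
For every $I\subseteq[d]$ and $\eps>0$ there are $C$ and a measurable $\phi:E^d\to[1,C]$ such that $|\cL_I\phi(x)-\lambda(x_I)\phi(x)|\le\eps\phi(x)$ for all $x$. Consequently, for all $x$ and $t\geq0$,
\begin{equation}\label{eq:growth}
C^{-1}e^{(\lambda(x_I)-\eps)t}\le e^{t\cL_I}1(x)\le Ce^{(\lambda(x_I)+\eps)t}.
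\end{equation}
\end{lem}
\begin{proof}
Partition $E$ into finitely many Borel cells of small diameter and positive measure, for instance the Voronoi cells of a fine net. Let $\tilde f$ be constant on products of cells, with $f/\tilde f$ uniformly close to $1$. Fix the cells of the coordinates in $I$. On step functions of the other coordinates, $\tilde f(\sum_{i\notin I}P_i-b)$ acts as an irreducible matrix with non-negative off-diagonal entries. It therefore has an eigenvector $\phi\geq1$, whose eigenvalue satisfies $|\tilde\lambda|\le d\max\tilde f$. The finitely many choices of cells together define $\phi$ on $E^d$.

We have $\cL_I\phi=(f/\tilde f)\tilde\lambda\phi$, so $|\cL_I\phi-\tilde\lambda\phi|\le\eps\phi/2$ if the cells are small. Lemma~\ref{lem:schur} gives $\lambda(x_I)\le\tilde\lambda+\eps/2$, and the choice $g=\phi$ in~\eqref{eq:rayleigh} gives $\lambda(x_I)\geq\tilde\lambda-\eps/2$. This proves the first statement, and~\eqref{eq:growth} follows from $\frac{\dd}{\dd t}e^{t\cL_I}\phi=e^{t\cL_I}\cL_I\phi$.
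\end{proof}

By~\eqref{eq:growth}, the sequence $(\lambda_j)$ is non-increasing. Since $K_I\phi=\phi+(\cL_I\phi-\lambda\phi)/(\lambda+bf)$, the lemma also shows that for all $\eps,\delta>0$ there are $C$ and $c$ with
\begin{equation}\label{eq:Kgrowth}
K^n1\le Ce^{\eps n},\qquad\text{and}\qquad K_I^n1(x)\le Ce^{-cn}\ \text{ whenever }\lambda(x_I)\le\lambda-\delta .
\end{equation}

The following lemma replaces the spectral gap. Its proof adapts the argument of~\cite{KO}.

\begin{lem}\label{lem:ratio}
For every $\delta>0$ there is $T$ such that $|e^{T\cL}(\cL-\lambda)g|\le\delta\, e^{T\cL}1$ on $E^d$ for all measurable $g$ with $|g|\le1$.
\end{lem}
\begin{proof}
The operator $B=(\cL+f_+)/(\lambda+f_+)$ is positive. If $N$ is a Poisson variable with mean $u=(\lambda+f_+)T$, then $e^{T(\cL-\lambda)}=\E[B^N]$ and
\[
e^{T(\cL-\lambda)}(\cL-\lambda)=(\lambda+f_+)\,\E[B^{N+1}-B^N]=(\lambda+f_+)\,\E[(N/u-1)B^N].
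\]
Fix $\delta'\in(0,1)$. By Lemma~\ref{lem:approx}, for each $\eps>0$ we have $B^n1\le Ce^{\eps n}$ and $\E[B^N1]\geq C^{-1}e^{-\eps u}$, with $C$ depending on $\eps$. Hence
\[
\big|\E[(N/u-1)B^Ng]\big|\le\delta'\,\E[B^N1]+C\,\E\big[|N/u-1|e^{\eps N};\,|N/u-1|>\delta'\big].
\]
By H\"older's inequality and the Chernoff bound, the last expectation is at most
\[
\|N/u-1\|_4\cdot\exp\big(u(e^{4\eps}-1)/4\big)\cdot\big(2e^{-\delta'^2u/3}\big)^{1/2}.
\]
If $\eps$ is small in terms of $\delta'$, this is $o(e^{-\eps u})$ as $u\to\infty$. So for large $T$ the right-hand side above is at most $2\delta'\,\E[B^N1]$, which proves the lemma.
\end{proof}

To transfer this to the random process, fix $T$ and let $n^T$ be the number of subdivisions by time $\tau_n+T$. For $\sigma\in\cA_n$, let $Y_\sigma$ be a given functional of the family of $\sigma$ during $[\tau_n,\tau_n+T]$. Suppose that it does not depend on the ordering of the vertices and is bounded in absolute value by a constant times the size of the family. Let $F(x)$ be its mean under $\PP_x$. Conditionally on the past at $\tau_n$, the $Y_\sigma$ are independent with bounded fourth moments, so their centred sum has fourth moment $O(n^2)$. By the Borel--Cantelli lemma,
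\begin{equation}\label{eq:lln}
\sum_{\sigma\in\cA_n}Y_\sigma=\Pi_n(F)+o(n)\quad\text{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $g$ be symmetric and continuous with $|g|\le1$, and let $\delta$ and $T$ be as in Lemma~\ref{lem:ratio}. By~\eqref{eq:mean} and~\eqref{eq:lln}, a.s.
\begin{equation}\label{eq:nT}
(d-b)n^T=\Pi_n(e^{T\cL}1)+o(n)
\end{equation}
and
\[
|\Pi_{n^T}((\cL-\lambda)g)|=|\Pi_n(e^{T\cL}(\cL-\lambda)g)|+o(n)\le\delta(d-b)n^T+o(n).
\]
The integral of a bounded function against $\Pi_n$ changes by $O(1)$ in one step. So~\eqref{eq:nT} gives $(n+1)^T-n^T=o(n)$. As $n^T\geq n$, every large integer $N$ is within $o(N)$ of some $n^T$. Therefore $\limsup_N|\Pi_N((\cL-\lambda)g)|/N\le\delta d$, and since $\delta$ is arbitrary,
\[
\Pi_N((\cL-\lambda)g)/N\to0\quad\text{a.s.}
\]
As $\cL1=(d-b)f$, the case $g=1$ says that $Z_N/N\to\lambda$. The operator $\cL$ preserves continuity and commutes with permutations of the coordinates. Using a countable dense set of functions $g$, we conclude that $\pi\cL=\lambda\pi$ for every limit point $\pi$.
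\end{proof}

The variables $Z_n(\tau_{n+1}-\tau_n)$ are independent standard exponentials. Theorem~\ref{thm:partition} thus yields
\begin{equation}\label{eq:tau}
\tau_n=(\lambda^{-1}+o(1))\log n\quad\text{a.s.}
\end{equation}

\subsection{The distribution of degrees}

\begin{lem}\label{lem:moments}
For all $I\subseteq[d]$, $q\in\mathbb N$ and $\eps>0$ there is $C$ such that for all $x$ and $t$,
\begin{equation}\label{eq:moments}
\E_x\big[(|\cA_I(t)|+D_I(t))^q\big]\le C\exp\big(q(\max\{\lambda(x_I),0\}+\eps)t\big).
\end{equation}
If $|I|<d$, then for all large $t$ and all $x$,
\begin{equation}\label{eq:PZ}
\PP_x\big(|\cA_I(t)|\geq e^{(\lambda(x_I)-\eps)t}\big)\geq e^{-\eps t}.
\end{equation}
\end{lem}
\begin{proof}
Let $\Lambda=\max\{\lambda(x_I),0\}$, take $\phi$ from Lemma~\ref{lem:approx}, and put
\[
\Phi(t)=1+\sum_{\sigma\in\cA_I(t)}\phi(\omega(\sigma))+\eps D_I(t)/f_+ .
\]
This process has bounded jumps, which occur at rate at most $f_+\Phi$, and drift at most $(\Lambda+2\eps)\Phi$. Hence the drift of $\Phi^q$ is at most $q(\Lambda+2\eps)\Phi^q+C\Phi^{q-1}\le q(\Lambda+3\eps)\Phi^q+C'$. Gronwall's inequality gives~\eqref{eq:moments} with $3\eps$ in place of $\eps$. For~\eqref{eq:PZ}, apply the Paley--Zygmund inequality, using~\eqref{eq:growth} and~\eqref{eq:moments} with $q=2$ and $\eps/5$ in place of $\eps$.
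\end{proof}

For a non-empty face $S$, let $t(S)$ be the maximum of $1$ and the labels of its vertices.

\begin{lem}\label{lem:codeg}
For every $\eps>0$, w.h.p.\ all faces $S\in\cK_n$ with $1\le|S|\le d$ satisfy $D_n(S)\le n^\eps(n/t(S))^{\theta_{|S|}}$.
\end{lem}
\begin{proof}
Let $\eps'>0$ be small. By~\eqref{eq:tau}, w.h.p.\ the time from the creation of $S$ to $\tau_n$ is at most $\lambda^{-1}\log(n/t(S))+\eps'\log n$ for all $S$ simultaneously. At its creation, $S$ lies in at most $d$ active faces. By~\eqref{eq:moments} and Markov's inequality, the probability that its codegree exceeds the stated bound within this time is $O(n^{-q\eps/2})$. Choose $q>2/\eps$ and sum over the $O(n)$ faces.
\end{proof}

We next express the defects $c_j$ in terms of $\pi$. For a finite measure $\xi$, put $\xi'=(1+bf/\lambda)\xi$. Then
\begin{equation}\label{eq:corr}
\xi'K_I-\xi'=\lambda^{-1}(\xi\cL_I-\lambda\xi).
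\end{equation}
A limit point $\pi$ of $\Pi_n/n$ has mass $d-b$ and satisfies $\pi(f)=\lambda$. It thus corresponds to a symmetric measure
\begin{equation}\label{eq:nu}
\nu=(1+bf/\lambda)\pi,\qquad\text{with}\qquad\nu K=\nu,\quad\nu(1)=d.
\end{equation}
For any finite $K$-invariant measure $\nu$, the sequence $\nu K_I^n$ decreases. Its limit, which we denote by $\nu_I$, is the largest $K_I$-invariant measure below $\nu$. Informally, it describes the faces whose vertices in positions $I$ are infinitely old. It decreases as $I$ grows.

\begin{prop}\label{prop:degrees}
Suppose that a.s.\ $\Pi_n/n\to\pi$ weakly, with $\pi$ deterministic. Then the process converges, \eqref{eq:tail} holds whenever $\lambda_j>0$, and $c_j=\sum_{|I|=j}\nu_I(h)$.
\end{prop}
\begin{proof}
Fix $j$. In a family, call a face \emph{new} if it is not a subset of the starting face. For $W\subseteq\{0,1,\ldots\}$, let $F_{T,W}(x)$ be the expected number, under $\PP_x$, of new faces with $j$ vertices whose codegree at time $T$ lies in $W$.

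This function is continuous. Indeed, couple the families started from $x$ and $x'$ by using the same new weights and thinning the same clocks of rate $f_+$. By the uniform continuity of $f$, they make the same subdivisions up to time $T$ with probability tending to $1$ as $x'\to x$, and the counts have bounded second moments.

The codegree of a face created after $\tau_n$ is determined within a single family, and $\cK_n$ has at most $Cn$ faces. By~\eqref{eq:nT} and $\pi\cL=\lambda\pi$, we have $n^T\sim e^{\lambda T}n$. Also, $N_n(j,\ell)$ changes by $O(1)$ in one step. So~\eqref{eq:lln} shows that for finite $W$, a.s.
\begin{equation}\label{eq:window}
\limsup_{n\to\infty}\Big|\frac1n\sum_{\ell\in W}N_n(j,\ell)-e^{-\lambda T}\pi(F_{T,W})\Big|\le Ce^{-\lambda T},
\end{equation}
with $C$ independent of $T$ and $W$. Hence $N_n(j,\ell)/n$ converges a.s.\ to
\begin{equation}\label{eq:q}
q_j(\ell)=\lim_{T\to\infty}e^{-\lambda T}\pi(F_{T,\{\ell\}}).
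\end{equation}
This is a non-decreasing limit, because $F_{T+u,W}\geq e^{u\cL}F_{T,W}$.

Each subdivision raises the codegrees of $\binom dj$ faces with $j$ vertices. Discarding those that are not new,
\[
\sum_\ell\ell F_{T,\{\ell\}}(x)=\binom dj\E_xD_\emptyset(T)-\sum_{|I|=j}\E_xD_I(T).
\]
As $t\to\infty$, the measures $\pi e^{t(\cL_I-\lambda)}$ decrease to the largest measure $\pi_I\le\pi$ with $\pi_I\cL_I=\lambda\pi_I$. By~\eqref{eq:corr}, $\nu_I=(1+bf/\lambda)\pi_I$. Now~\eqref{eq:mean} and monotone convergence in~\eqref{eq:q} give
\[
c_j=\sum_{|I|=j}\lim_{T\to\infty}e^{-\lambda T}\int_0^T\pi(e^{t\cL_I}f)\,\dd t=\sum_{|I|=j}\frac{\pi_I(f)}\lambda=\sum_{|I|=j}\nu_I(h).
\]

Finally, suppose that $\lambda_j>0$, so that $j<d$, and let $W=\{\ell,\ell+1,\ldots\}$. By~\eqref{eq:window} and~\eqref{eq:q},
\[
e^{-\lambda T}\pi(F_{T,W})\le\sum_{i\geq\ell}q_j(i)\le e^{-\lambda T}\pi(F_{T,W})+Ce^{-\lambda T}.
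\]
The $\pi$-integral of the expected number of new faces at time $T$ is $O(e^{\lambda T})$. If $T=(\log\ell)/(\lambda_j+2\eps)$, then by~\eqref{eq:moments} with large $q$, each of them reaches codegree $\ell$ with conditional probability $O(e^{-\lambda T})$. This gives the upper bound in~\eqref{eq:tail}. For the lower bound, let $T=(\log\ell)/(\lambda_j-3\eps)$. By ($*$), with probability at least $c$ the family has at time $1$ an active face with $j$ new vertices whose weights $y$ satisfy $\lambda(y)\geq\lambda_j-\eps$. Since $D_I\geq(|\cA_I|-1)/d$, it follows from~\eqref{eq:PZ} that $F_{T,W}\geq ce^{-\eps T}$ for large $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In view of Theorem~\ref{thm:partition} and Proposition~\ref{prop:degrees}, it suffices to show that there is only one symmetric $K$-invariant measure $\nu$ of mass $d$, and to determine which of the $\nu_I$ vanish.

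Write $K=\sum_iT_i$, where $T_i=hP_i$. For a word $w=i_1\ldots i_n$ in the alphabet $[d]$, let $T_w=T_{i_1}\cdots T_{i_n}$. Then $K_I^n$ is the sum of $T_w$ over the words of length $n$ that avoid $I$. For $L\subseteq[d]$, let $G_L$ be the sum of $T_w$ over all words with letters in $L$, and let $R_L$ be the sum over those whose set of letters is exactly $L$. Throughout this section, $s=d-J\geq1$.

\begin{lem}\label{lem:words}
If $|L|<s$, then $R_L\le CP_L$. If $|L|=s$, then
\begin{equation}\label{eq:words}
\sum_{i\in L}T_iR_{L\setminus\{i\}}\le CP_L\qquad\text{and}\qquad\sum_{i\in L}R_{L\setminus\{i\}}T_i\le CP_L.
\end{equation}
\end{lem}
\begin{proof}
We prove the first statement by induction on $|L|$, starting with $R_\emptyset=\mathrm{Id}$. Cutting off the shortest suffix that contains every letter of $L$, we get
\[
R_L=G_L\sum_{i\in L}T_iR_{L\setminus\{i\}}\le CG_LP_L.
\]
The function $P_Lg$ does not depend on the coordinates in $L$, so $G_LP_Lg=(G_L1)P_Lg$. Finally, $G_L1=\sum_nK_{[d]\setminus L}^n1$ is bounded by~\eqref{eq:Kgrowth}, since $d-|L|>J$. The bounds~\eqref{eq:words} follow from the first statement and $T_i\le CP_i$.
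\end{proof}

\subsection{The phase without condensation}

For $y\in E^j$, let $K_y=h(y,\cdot)\sum_iP_i$, acting on functions on $E^{d-j}$. This is $K_{[j]}$ with the first $j$ coordinates fixed at $y$.

\begin{lem}\label{lem:recurrent}
If $y\in E^J$ and $\lambda(y)=\lambda$, then $\chi(y)=\infty$.
\end{lem}
\begin{proof}
Let $L=[d]\setminus[J]$ and $u=G_L1(y,\cdot)$. Cutting each word after its shortest prefix that contains every letter of $L$, if there is one, we get
\[
G_L=\sum_{L'\subsetneq L}R_{L'}+\sum_{i\in L}R_{L\setminus\{i\}}T_iG_L .
\]
By Lemma~\ref{lem:words}, $u\le C+C\chi(y)$. If $\chi(y)$ were finite, we would have $K_yu=u-1\le(1-\delta)u$ for some $\delta>0$. Lemma~\ref{lem:schur} would then give $\lambda(y)\le(1-\delta)\lambda$.
\end{proof}

The next lemma is an instance of the regeneration method for non-negative kernels~\cite{Num}.

\begin{lem}\label{lem:unique}
Let $y\in E^j$ with $j<d$ and $\chi(y)=\infty$. Then every finite $K_y$-invariant measure $\nu$ is a multiple of one fixed measure, which is absolutely continuous with respect to $\mu^{d-j}$. If $j=0$, then also $\nu_I=0$ for all $I\neq\emptyset$.
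\end{lem}
\begin{proof}
Let $l=d-j$. The word that lists the $l$ free positions in order contributes at least $cP$ to $K_y^l$, where $c=(\min h)^l$ and $Pg=\mu^l(g)$. Thus $Q=K_y^l-cP$ is a positive operator. Let $\alpha=c\sum_{n\geq0}\mu^l(Q^n1)$. Expanding the powers of $Q+cP$ gives
\[
c\sum_{n\geq0}\mu^l(K_y^{ln}1)=\alpha+\alpha^2+\cdots .
\]
As $K_y$ is bounded and $\chi(y)=\infty$, it follows that $\alpha\geq1$. On the other hand, iterating $\nu=\nu Q+c\nu(1)\mu^l$ gives $\nu=\nu Q^N+c\nu(1)\sum_{n<N}\mu^lQ^n$. Comparing total masses, we see that $\nu(Q^N1)\to0$, and hence
\[
\nu=c\,\nu(1)\sum_{n\geq0}\mu^lQ^n .
\]
Each term is absolutely continuous, as $\mu^lK_y\le C\mu^l$. If $j=0$ and $I\neq\emptyset$, then $K_I^d\le Q$, so $\nu_I\le\nu Q^N\to0$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:main}]
If $J=0$, then $\chi_0=\infty$ by Lemma~\ref{lem:recurrent}. If $\chi_0=\infty$, then by~\eqref{eq:nu} and Lemma~\ref{lem:unique} the sequence $\Pi_n/n$ has a single possible limit point, and it is absolutely continuous. The rest follows from Proposition~\ref{prop:degrees}.
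\end{proof}

\subsection{The condensed phases}

The idea is to determine the measures $\nu_I$ with $|I|=J$ first, and then to show that they generate the whole of $\nu$. The main step is Claim~\ref{clm:summable}. It says that a face with only $J-1$ vertices of maximal weight still has finite total weight of descendants.

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:main}]
Let $\eta_j=\delta_{1^j}\otimes\mu^{d-j}$ and $\eta=\eta_{J-1}$. Since $h$ is non-decreasing, each $K_I$ preserves the class of non-negative non-decreasing functions. Let $j<J$, and let $g$ be a function in this class that is symmetric in the coordinates outside $[j]$. Raising $J-1$ coordinates to $1$, we see that
\begin{equation}\label{eq:mono}
P_Lg\le\eta(g)\qquad\text{whenever }L\subseteq[d]\setminus[j]\text{ and }|L|=s+1.
\end{equation}

\begin{clm}\label{clm:top}
We have $\mu(\{1\})=0$, and $1^J$ is the only $y\in E^J$ with $\lambda(y)=\lambda$.
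\end{clm}
\begin{proof}[Proof of Claim~\ref{clm:top}]
By monotonicity, $\lambda(1^J)=\lambda$. Since $K_{[J]}\le K_{[J-1]}$, we have $\int\chi(1^{J-1},w)\,\mu(\dd w)\le\chi_{J-1}<\infty$. By Lemma~\ref{lem:recurrent}, $\lambda(1^{J-1},w)<\lambda$ for $\mu$-almost every $w$. In particular $\mu(\{1\})=0$. As $\mu([w,1])>0$ for every $w<1$, monotonicity extends the inequality to every $w<1$ in $E$. By symmetry and monotonicity, it extends to every $y\neq1^J$.
\end{proof}

\begin{clm}\label{clm:summable}
We have $\sum_{n\geq0}\eta(K^n1)<\infty$.
\end{clm}
\begin{proof}[Proof of Claim~\ref{clm:summable}]
Let $M_j=\sum_n\eta(K_{[j]}^n1)$. We show by downward induction that $M_j<\infty$ for $0\le j\le J-1$, starting with $M_{J-1}=\chi_{J-1}$. Let $j\le J-2$, assume that $M_{j+1}<\infty$, and put $H=[J-1]\setminus[j]$. For $i\in H$, the measure $\zeta_i=\sum_n\eta K_{[j]\cup\{i\}}^n$ has mass $M_{j+1}$, by symmetry.

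Let $\xi=\sum\eta T_wT_i$, where the sum is over all $i\in H$ and all words $w$ that avoid $[j]\cup\{i\}$ and contain every letter of $H\setminus\{i\}$. Let $g=\sum_{n\le N}K_{[j]}^n1$. A word that avoids $[j]$ either misses a letter of $H$ or has a prefix $wi$ of this kind. Therefore
\begin{equation}\label{eq:split}
\eta(g)\le|H|M_{j+1}+\xi(g).
\end{equation}

We need two properties of $\xi$. First, each of its terms is at most a multiple of $\eta_j$, because $wi$ resamples every coordinate in $H$. So $\xi$ is absolutely continuous with respect to $\eta_j$. Second, there are finite measures $\xi_L$ such that
\begin{equation}\label{eq:dom}
\xi\le\sum_L\xi_LP_L,\qquad\text{where $L$ ranges over the subsets of $[d]\setminus[j]$ of size $s+1$.}
\end{equation}
To see this, fix $i$. If $w$ has at least $s$ distinct letters, cut off its shortest suffix with $s$ distinct letters. By~\eqref{eq:words}, the sum of $\eta T_w$ over such words is at most $C\sum_{L'}\zeta_iP_{L'}$, where $L'$ ranges over the sets of size $s$ disjoint from $[j]\cup\{i\}$. The words with a given set of letters $L_0$ of size less than $s$ contribute at most $C\eta P_{L_0}$, by Lemma~\ref{lem:words}. This equals $C\eta P_{L_0}P_{L'}$ for $L'=[d]\setminus[J]$. Applying $T_i\le CP_i$ now gives~\eqref{eq:dom}.

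The measure $\xi_LP_L$ is the product of a finite measure on the coordinates outside $L$ with $\mu^{s+1}$ on those in $L$. By the first property, we may discard in~\eqref{eq:dom} the parts that are singular with respect to $\eta_j$. Hence $\dd\xi/\dd\eta_j\le\sum_L\rho_L$, where $\rho_L\geq0$ is $\eta_j$-integrable and does not depend on the coordinates in $L$. Choose $\Gamma$ such that $\sum_L\eta_j(\rho_L\mathbf 1_{\{\rho_L>\Gamma\}})\le1/2$. By~\eqref{eq:mono},
\[
\xi(g)\le2^d\Gamma\,\eta_j(g)+\sum_L\eta_j\big(\rho_L\mathbf 1_{\{\rho_L>\Gamma\}}P_Lg\big)\le2^d\Gamma\chi_j+\tfrac12\eta(g).
\]
Since $\eta(g)$ is finite,~\eqref{eq:split} gives $\eta(g)\le2|H|M_{j+1}+2^{d+1}\Gamma\chi_j$. This bound does not depend on $N$, so $M_j<\infty$.
\end{proof}

\begin{clm}\label{clm:zero}
If $\nu'$ is a finite $K$-invariant measure and $\nu'_I=0$ for all $I$ of size $J$, then $\nu'=0$.
\end{clm}
\begin{proof}[Proof of Claim~\ref{clm:zero}]
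Expand $\nu'(1)=\nu'(K^n1)$ as a sum over words of length $n$. Those with at most $s$ distinct letters contribute at most $\sum_{|I|=J}\nu'(K_I^n1)$, which tends to $0$. Every other word has the form $wiw'$, where the set $L$ of letters of $w$ has size $s$ and $i\notin L$. Fix $L$ and $i$, let $I=[d]\setminus L$, and let $\zeta_t$ be the sum of $\nu'T_w$ over such words $w$ of length $t$. The corresponding contribution is
\begin{equation}\label{eq:contrib}
\sum_{l=0}^{n-1}\zeta_{n-1-l}(T_iK^l1).
\end{equation}
For fixed $l$ the summand tends to $0$ as $n\to\infty$, since $\zeta_t\le\nu'K_I^t$.

Next, cut off the shortest suffix of $w$ that contains every letter of $L$. For a given suffix, the prefixes all have the same length $t'$, and together they contribute $\nu'K_I^{t'}\le\nu'$. So~\eqref{eq:words} gives $\zeta_t\le C\nu'P_L$, uniformly in $t$. By~\eqref{eq:mono}, the summand in~\eqref{eq:contrib} is at most
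\[
C\nu'(P_{L\cup\{i\}}K^l1)\le C\nu'(1)\,\eta(K^l1).
\]
By Claim~\ref{clm:summable} and dominated convergence,~\eqref{eq:contrib} tends to $0$. Thus $\nu'(1)=0$.
\end{proof}

Now let $\nu$ be a symmetric $K$-invariant measure of mass $d$. By~\eqref{eq:Kgrowth}, each $\nu_I$ is carried by the set $\{x:\lambda(x_I)=\lambda\}$. In particular, $\nu_I=0$ if $|I|>J$. By Claim~\ref{clm:top}, $\nu_{[J]}=\delta_{1^J}\otimes\xi$ for some $K_{1^J}$-invariant measure $\xi$. By Lemmas~\ref{lem:recurrent} and~\ref{lem:unique}, $\xi$ is absolutely continuous and is determined by $\mu$ and $f$ up to a scalar factor. By symmetry, the measure $\nu^\circ=\sum_{|I|=J}\nu_I$ is also determined up to a scalar factor.

Since $\mu(\{1\})=0$, each term $\nu_I$ of this sum is carried by the points whose coordinates equal $1$ exactly on $I$. The terms are therefore mutually singular, and $\nu^\circ\le\nu$. Also $\nu^\circ K\geq\nu^\circ$. So $\nu^\circ K^n$ increases to a $K$-invariant measure $\bar\nu\le\nu$. The measure $\nu'=\nu-\bar\nu$ is $K$-invariant, and for $|I|=J$ we have
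\[
\nu'K_I^n\le(\nu-\nu_I)K_I^n=\nu K_I^n-\nu_I\to0 .
\]
By Claim~\ref{clm:zero}, $\nu'=0$, that is,
\[
\nu=\lim_{n\to\infty}\nu^\circ K^n .
\]
Hence $\nu^\circ\neq0$, and the condition $\nu(1)=d$ fixes the scalar factor. So $\nu$ is unique, it charges $\{1^J\}\times E^{d-J}$, and $\nu_I\neq0$ precisely when $|I|\le J$. Theorem~\ref{thm:partition} and Proposition~\ref{prop:degrees} complete the proof.
\end{proof}

\subsection{The borderline case}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
If $\mu=\delta_1$, then $J=0$ for every $t$, so assume that $\mu\neq\delta_1$. For $1\le j\le d-2$, let $\mathcal B_j$ be the Borel set of those $t$ for which $f_t$ has $\lambda_{j+1}=\lambda$ and $\chi_j=\infty$. Every borderline $t$ lies in some $\mathcal B_j$. By Fubini's theorem, it is enough to show that $\mathcal B_j$ cannot contain two points $t,t'$ that differ only in coordinate $j+1$.

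Suppose that it does, with $t_{j+1}<t'_{j+1}$. Since $f_t(1^{j+1},\cdot)=f_{t'}(1^{j+1},\cdot)$, both points have the same value of $\lambda$. Let $h$ and $h'$ be the corresponding functions $h(1^j,\cdot)$ on $E^{d-j}$, and let $K'=h'\sum_iP_i$. Then $h'\le h$, with strict inequality on a set of positive measure. For $1/2<\alpha<1$, the function $u=\sum_n\alpha^nK'^n1$ is bounded, by~\eqref{eq:Kgrowth}, and satisfies $u\le1+K'u$. Multiply this inequality by $u/h'$ and integrate against $\mu^{d-j}$. Using~\eqref{eq:rayleigh} for $f_t$, we obtain
\[
\int\frac{u^2}{h'}\le\int\frac u{h'}+\sum_i\|P_iu\|_2^2\le C\int u+\int\frac{u^2}h .
\]
Moreover, $u\geq(\alpha K')^{d-j}u\geq c\int u$. Hence $c^2\int u\cdot\int(1/h'-1/h)\le C$, with constants independent of $\alpha$. Letting $\alpha\to1$ shows that $\chi_j<\infty$ for $f_{t'}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:boot}}\label{sec:boot}

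\subsection{Supercritical case}

It is enough to infect one face with at least $m$ vertices. Indeed, since $\binom mk\geq r$, every $d$-simplex containing such a face becomes infected. Any two $d$-simplices of $\cK_n$ are joined by a chain in which consecutive ones share $d\geq m$ vertices, so the infection reaches every vertex.

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:boot}]
We work in continuous time and declare each vertex, at its birth, to be a \emph{seed} with probability $p$. The set $A_0$ consists of the seeds in $\cK_n$.

Suppose first that $\gamma m<1$. Let $N=\lceil n^{\gamma m+\eps}\rceil$, where $\eps>0$ and $\gamma m+\eps<1$. By ($*$), each face of $\cA_N$ independently produces a face of $m$ new seeds within unit time with probability at least $cp^m$. As $Np^m\to\infty$, w.h.p.\ one of them does so. By~\eqref{eq:tau}, w.h.p.\ $\tau_N+1\le\tau_n$, and we are done.

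Otherwise, there is $j<k$ with $\theta_{j+1}>0$ and $\theta_{j+1}(1-j\gamma)>(k-j)\gamma$. In particular, $d-j\geq2$. Let
\[
N=\lceil n^{j\gamma+\eps}\rceil,\qquad T=\lambda^{-1}(1-j\gamma-2\eps)\log n .
\]
Choose $\eps>0$, and then $\delta>0$, so small that $T>0$ and
\begin{equation}\label{eq:choice}
e^{(\lambda_{j+1}-2\delta)T}p^{k-j}\to\infty\qquad\text{and}\qquad Np^je^{-d\delta T}\to\infty .
\end{equation}
By continuity, there are sets $U_1,\ldots,U_{j+1}\subseteq E$ of positive measure with $\lambda(y)\geq\lambda_{j+1}-\delta$ on their product. We follow the family of each face of $\cA_N$ through three stages.

\emph{First stage, of length $1$.} By ($*$), with probability at least $cp^j$ the following happens. The family creates a face on new vertices $u_1,\ldots,u_j,v_1,\ldots,v_{d-j}$, where each $u_i$ is a seed with weight in $U_i$ and each $v_l$ has weight in $U_{j+1}$. This face is then subdivided once, and nothing else occurs. Let $S_l=\{u_1,\ldots,u_j,v_l\}$, and let $\sigma_l$ be the child that omits $v_{l+1}$, with indices taken modulo $d-j$. The $\sigma_l$ are distinct active faces, and $S_l\subseteq\sigma_l$.

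\emph{Second stage, of length $T$.} The families of the $\sigma_l$ are independent. By~\eqref{eq:PZ}, with probability at least $e^{-d\delta T}$, for every $l$ the family of $\sigma_l$ ends this stage with at least $e^{(\lambda_{j+1}-2\delta)T}$ active faces containing $S_l$.

\emph{Third stage, of length $1$.} Recall that $k\le d$. By ($*$), each of these faces independently produces, with probability at least $cp^{k-j}$, a set of $k-j$ new seeds that forms a face together with $S_l$. By~\eqref{eq:choice}, with probability $1-o(1)$ this happens at least $r$ times for every $l$.

If all three stages succeed, then each $v_l$ forms a face with $r$ different sets of $k$ seeds. The face $\{u_1,\ldots,u_j,v_1,\ldots,v_{d-j}\}$ is then infected after one round. By~\eqref{eq:choice}, w.h.p.\ some family succeeds. By~\eqref{eq:tau}, w.h.p.\ $\tau_N+T+2\le\tau_n$, so all the faces involved belong to $\cK_n$.
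\end{proof}

\subsection{Subcritical case}

We count the configurations of seeds that could infect a vertex in the first round. The count starts from the face of the configuration that is oldest relative to the number of seeds it contains.

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:boot}]
Let $\gamma_0=1/\kappa<\gamma$, and note that $\kappa\geq k$. Fix a small $\eps>0$ and condition on a complex $\cK_n$ that satisfies the conclusion of Lemma~\ref{lem:codeg}. For a face $S$ with $j+1\le k$ vertices, define its \emph{level} $\rho(S)\geq0$ by
\[
n/t(S)=n^{\rho(S)(1-j\gamma_0)} .
\]
We record two bounds.
\begin{itemize}
\item[(a)] For $0\le\rho\le1$, there are $O(n^{1-\rho(1-j\gamma_0)})$ faces with $j+1$ vertices and level at least $\rho$.
\item[(b)] A face $S$ with $j+1$ vertices lies in $O(n^{\eps+(k-j)\gamma_0\rho(S)})$ faces.
\end{itemize}
The first holds because each step creates $O(1)$ faces. For the second, note that $S$ lies in $D_n(S)+1$ simplices of dimension $d$, and that the definition of $\kappa$ gives $\theta_{j+1}(1-j\gamma_0)\le(k-j)\gamma_0$.

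A \emph{witness} consists of a vertex $v$ and distinct $k$-sets $e_1,\ldots,e_r$ not containing $v$, such that each $e_i\cup\{v\}$ is a face. It is \emph{infected} if $H=\bigcup_ie_i\subseteq A_0$. Note that $m\le|H|\le rk$, and that $A_1\neq A_0$ only if some witness is infected. The \emph{level} of a witness is the maximum of $\rho(S)$ over the faces $S$ with $v\in S\subseteq H\cup\{v\}$ and $|S|\le k$.

Single vertices have level at most $1$. So an infected witness of level greater than $1$ contains, for some $j\geq1$, a face of level greater than $1$ with $j+1$ vertices, at least $j$ of which are seeds. By (a), the expected number of such faces is $O(n^{j\gamma_0}p^j)=o(1)$.

Now fix $\rho\in[0,1]$, $j$ and $q$. We count the witnesses with $|H|=q$ whose level lies in $[\rho,\rho+\eps]$ and is attained by a face $S$ with $j+1$ vertices. We first choose $S$ and $v\in S$, using (a), and then reveal $e_1,\ldots,e_r$ in turn. The vertices of $e_i\cup\{v\}$ that are already known can be chosen in $O(1)$ ways. If $l\geq1$ of its vertices are unknown, then the known ones form a face that contains $v$ and has $k+1-l\le k$ vertices. This face has level at most $\rho+\eps$, so by (b) there are $O(n^{\eps+l\gamma_0(\rho+\eps)})$ choices for $e_i$. The values of $l$ add up to $q-j$. Hence the expected number of infected witnesses of this kind is $O(n^{\alpha+C\eps})$, where $C$ depends only on $r$ and $k$, and
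\[
\alpha=1-\rho(1-j\gamma_0)+(q-j)\gamma_0\rho-q\gamma=(1-\rho)(1-q\gamma_0)-q(\gamma-\gamma_0).
\]
Since $q\geq m\geq\kappa$, we have $\alpha\le-(\gamma-\gamma_0)$. For small $\eps$ the expectation therefore tends to $0$. Finitely many choices of $\rho$, $j$ and $q$ cover all witnesses of level at most $1$, so w.h.p.\ $A_1=A_0$. As $p\to0$, w.h.p.\ $A_0$ is not the whole vertex set.
\end{proof}

\section{Examples}\label{sec:examples}

If $f$ is constant, as in the Random Apollonian Networks, then $\lambda_j=(d-j-b)f$. There is no condensation, and $\kappa=\min\{m,\,k(d-b)/(d-b-1)\}$. At the other extreme, in every condensed phase $\theta_1=1$ and so $\kappa=k$. Up to a factor $n^{o(1)}$ in $p$, percolation then occurs as soon as the complex contains a single face of $k$ seeds.

The following criterion allows us to verify the assumptions of Part 2 of Theorem~\ref{thm:main}. Recall that $\eta_i=\delta_{1^i}\otimes\mu^{d-i}$.

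\begin{lem}\label{lem:criterion}
Let $f$ be non-decreasing, $1\le j<d$ and $\lambda_{j+1}<\lambda_j$. Suppose that $\phi:E^d\to(0,\infty]$ is integrable with respect to $\eta_0,\ldots,\eta_{j-1}$ and that, for some $\delta>0$,
\begin{equation}\label{eq:super}
\sum_{i=1}^dP_i\phi+\delta\le(b+\lambda_j/f)\phi .
\end{equation}
Then $J=j$ and $\chi_0,\ldots,\chi_{J-1}$ are finite.
\end{lem}
\begin{proof}
Lemma~\ref{lem:schur} gives $\lambda=\lambda_j$, so $J=j$. Now~\eqref{eq:super} reads $K\phi+\delta h\le\phi$. Iterating, we get $\sum_nK^n1\le C\phi$, and so $\chi_i\le C\eta_i(\phi)$.
\end{proof}

From now on $f(x)=x_1\cdots x_d$ and $0\notin E$, as in the models of Bianconi and Rahmede. Let $W$ have law $\mu$. In model \textbf{A}, condensation of order $d-1$ occurs whenever
\[
(d-1)\,\E\Big[\frac{W^2}{1-W}\Big]<\E[W].
\]
Indeed, here $\lambda_{d-1}=\E[W]$ and $\lambda_d=0$. Let $Y_i=\prod_{l\neq i}x_l$, $\psi_i=Y_i/(1-Y_i)$ and $\phi=f\sum_i\psi_i$. Since $Y_i\psi_i=\psi_i-Y_i$, and $\psi_l\le x_i/(1-x_i)$ for $l\neq i$, we have
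\[
P_i\phi\le\E[W]\,\psi_i-Y_i\Big(\E[W]-(d-1)\E\Big[\frac{W^2}{1-W}\Big]\Big).
\]
Summing over $i$ gives~\eqref{eq:super}, and the same bound on $\psi_l$ gives the required integrability.

Finally, we show that every possible order occurs, in both models.

\begin{prop}\label{prop:orders}
Let $0<a<1$, and suppose that $(d-i-b)a^{d-i}$, for $0\le i\le d$, attains its maximum only at $i=j$. Let $\mu'$ be a probability measure on $(a,1)$ with $1$ in its support and $\int(1-w)^{-1}\mu'(\dd w)<\infty$. Let $\mu=(1-\eps)\delta_a+\eps\mu'$. For all sufficiently small $\eps>0$ the process converges. It has no condensation if $j=0$, and condensation of order $j$ if $j\geq1$.
\end{prop}
\begin{proof}
All constants below are independent of $\eps$. Note that $j\le d-1-b$. Let $\ell(x)$ be the number of coordinates of $x$ that differ from $a$. Put $o=(a,\ldots,a)\in E^{d-j}$ and $V=b+\lambda_j/f$. Taking $g=\mathbf 1_{\{o\}}$ in~\eqref{eq:rayleigh}, we get $(d-j-b)a^{d-j}-d\eps\le\lambda_j\le d$. So $V$ is bounded above and below. As $f(x)\le a^{d-\ell(x)}$, there is also $\delta>0$ such that $V\geq d-\ell+2\delta$ wherever $\ell\neq j$.

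For $M\geq1$, the function $\psi=M^\ell$ satisfies $\sum_iP_i\psi\le(d-\ell+d/M+d\eps M)\psi$. For a large constant $M$ and small $\eps$, we obtain
\begin{equation}\label{eq:psi}
\sum_{i=1}^dP_i\psi\le(V-\delta)\psi\qquad\text{wherever }\ell\neq j.
\end{equation}
Applying Lemma~\ref{lem:schur} to $\psi(1^{j+1},\cdot)$ shows that $\lambda_{j+1}<\lambda_j$. This settles the case $j=0$, so let $j\geq1$.

Consider the kernel $H=V(1^j,\cdot)^{-1}\sum_iP_i$ on $E^{d-j}$. Let $\varphi=\sum_{n\geq0}(\mathbf 1_{\{o\}^c}H)^n\mathbf 1_{\{o\}}$ be the total weight of the paths stopped on reaching $o$. Then $\varphi(o)=1$, and $H\varphi=\varphi$ away from $o$. The number $H\varphi(o)$ is the total weight of the excursions from $o$. It is at most $1$, since otherwise $\sum_n\alpha^nH^n1(o)$ would diverge for some $\alpha<1$, whereas Lemma~\ref{lem:approx} shows, as in~\eqref{eq:Kgrowth}, that $H^n1$ grows subexponentially. Thus $H\varphi\le\varphi$ everywhere. By~\eqref{eq:psi} and induction on the partial sums, $\varphi\le\psi(1^j,\cdot)\le M^d$. Resetting the coordinates to $a$ one at a time shows that $\varphi\geq c$.

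For $y\in E^j$, let $\vartheta(y)=(1-y_1\cdots y_j)^{-1}$ if no coordinate of $y$ equals $a$, and $\vartheta(y)=0$ otherwise. Then $P_i\vartheta\le C\eps$ for $i\in[j]$. Moreover, $V(y,z)-V(1^j,z)\geq\lambda_j(1-y_1\cdots y_j)$. It follows that $\phi_1(x)=\sum_{|I|=j}\vartheta(x_I)\varphi(x_{[d]\setminus I})$ satisfies
\[
\sum_{i=1}^dP_i\phi_1\le V\phi_1-c\,\mathbf 1_{\{\ell\geq j\}}+C\eps .
\]
Let $\phi=\phi_1+\sqrt\eps\,\psi$. By~\eqref{eq:psi}, $V\phi$ exceeds $\sum_iP_i\phi$ by at least $\delta\sqrt\eps-C\eps$ where $\ell\neq j$, and by at least $c-C\sqrt\eps$ where $\ell=j$. So~\eqref{eq:super} holds for small $\eps$. Under $\eta_i$ with $i<j$, every set $I$ of size $j$ contains a coordinate with law $\mu$, so $\phi$ is integrable. The result follows from Lemma~\ref{lem:criterion} and Theorem~\ref{thm:main}.
\end{proof}

As $a$ decreases from $1$ to $0$, the maximiser $j$ runs through $0,1,\ldots,d-1-b$. For example, let the energy of a vertex equal $1$ with probability $1-\eps$, and otherwise have density $2u$ on $(0,1)$, so that $a=e^{-\beta}$. For small $\eps$, this single energy distribution exhibits every one of the phases at a suitable temperature.

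\section{Open problems and further generalisations}\label{sec:open}

Theorems~\ref{thm:partition} and~\ref{thm:boot} hold for all pairs $(\mu,f)$ satisfying \textbf{A1}, but Theorem~\ref{thm:main} leaves two cases open. The first is the borderline case, where several orders of condensation compete. The second is that of a non-monotone $f$ with $\chi_0<\infty$, where $\lambda(y)$ may have several maximisers. Does the degree distribution converge in these cases, or can it oscillate?

Our notion of condensation concerns the escape of mass, and it does not assert that any single face has linear codegree. For the Bianconi--Barab\'asi tree with a regularly varying fitness distribution, Dereich, Mailler and M\"orters~\cite{DMM} showed that the largest degree is sublinear in probability. It would be interesting to know how many faces share the condensate in higher dimensions.

Finally, Theorem~\ref{thm:boot} determines the critical probability up to a factor $n^{o(1)}$. Identifying this factor would require finer information on the growth of the codegrees, which should depend on the behaviour of $\mu$ near the maximisers of $\lambda(y)$.

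\end{document}
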